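# Chern–Weil forms in a fixed dimension, without a regularity axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freed and Hopkins proved that the Chern–Weil forms are the only smooth forms attached to principal connections naturally for all smooth maps between manifolds of all dimensions. Kolář's version needs only one dimension, but assumes that smooth families of connections give smooth families of forms. We show that neither hypothesis is needed: naturality under open embeddings of $n$-manifolds suffices. The forms need only be continuous in degree $q<n$, and $C^1$ in degree $n$. Examples show that these conditions are sharp. The structure group may be any Fréchet Lie group. We also prove that a translation-invariant, homogeneous local operator with smooth values is automatically a polynomial differential operator.

## 1. Introduction

### Previous results

Let $G$ be a finite-dimensional Lie group. Suppose a rule $\omega$ assigns to each principal $G$-connection a smooth $q$-form on the base. There are two known sets of hypotheses under which $\omega$ must be a Chern–Weil form.

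* **Freed–Hopkins** [FH, Theorem 7.20]. The rule is defined in all dimensions and commutes with pullback along all smooth maps.
* **Kolář** [K] (see also [KMS]). The rule is defined in one dimension, commutes with local diffeomorphisms, and is *regular*: it takes smooth families of connections to smooth families of forms.

Freed and Hopkins deduce their theorem by identifying the natural forms built from a vector-valued $1$-form with the Weil algebra. Navarro and Sancho extended this to collections of forms of arbitrary positive degrees, under either set of hypotheses [NS1, Theorems 2.3 and 3.3]. There is also a holomorphic version [NNT].

The first set of hypotheses implies the second, because a family on $M$ parametrized by $T$ can be regarded as a single object on $M\times T$ [NS1, §3]. Regularity then allows one to apply the Peetre–Slovák theorem [S, NS2]. In a fixed dimension the product $M\times T$ is not available, and local operators in general need not be regular (Example 4 in §8).

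### New results

Fix $n\ge2$ and $0\le q\le n$. Call a $q$-form on an $n$-manifold **admissible** if it is continuous and, when $q=n$, of class $C^1$. Connections and other input fields are always smooth. We assume no regularity, continuity or finite order for the dependence of the output on the input.

Let $G$ be a Lie group modelled on a Fréchet space, with Lie algebra $\mathfrak g$. Let $\operatorname{Inv}^k(G)$ be the space of continuous, symmetric, $\operatorname{Ad}$-invariant $k$-linear forms on $\mathfrak g$. Write $F_A$ for the curvature of a connection $A$.

**Theorem A.** *Suppose $\omega$ assigns to each principal $G$-connection over an oriented $n$-manifold an admissible $q$-form on the base. Suppose $\omega$ commutes with pullback along bundle maps covering orientation-preserving open embeddings. If $q$ is odd, then $\omega=0$. If $q=2k$, there is a unique $f\in\operatorname{Inv}^k(G)$ such that*
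$$\omega(A)=f(F_A\wedge\dots\wedge F_A).$$

This contains the theorems of Freed–Hopkins and Kolář. To my knowledge it is new even for $G=U(1)$ and smooth forms. For even $q$, it fails if "continuous" is weakened to "locally bounded", or if "$C^1$" is weakened to "locally Lipschitz" (§8).

For connected groups, a single bundle is enough.

**Corollary A1.** *Let $G$ be connected, and let $P\to M$ be a principal $G$-bundle over a connected $n$-manifold. Let $\omega$ be a map of sets from connections on $P$ to admissible $q$-forms on $M$. Assume that $\omega(A)|_U$ depends only on $A|_U$ for every open $U$, and that $\omega$ is equivariant under automorphisms of $P$ supported over compact subsets of $M$. Then the conclusion of Theorem A holds.*

**Corollary A2.** *For every Fréchet Lie group $G$, the de Rham complex of $B_\nabla G$ in the sense of [FH] is $\operatorname{Inv}^\bullet(G)$, with degrees doubled and zero differential.*

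Theorem A follows from a result about the Weil algebra. Let $X$ be a finite-dimensional manifold and let $V_1,\dots,V_n$ be Fréchet spaces. A **field** on an open set $U\subset\mathbb R^n$ is a tuple
$$s=(\phi,\alpha_1,\dots,\alpha_n),\qquad \phi\in C^\infty(U,X),\quad \alpha_k\in\Omega^k(U;V_k).$$
Write $\Lambda^k=\Lambda^k(\mathbb R^n)^*$. For $c\in X$ put $V_0=T_cX$ and $Z_k=V_k\oplus V_{k-1}$. At a point $x$ with $\phi(x)=c$, a field determines elements
$$z_k=(\alpha_k,d\alpha_{k-1})_x\in\Lambda^k\otimes Z_k\qquad(1\le k\le n),$$
where $d\alpha_0$ means $d\phi$. A **Weil polynomial** of degree $q$ is an expression
$$\Phi(z)=\sum_{\substack{1\le k_1\le\dots\le k_m\\ k_1+\dots+k_m=q}}f_{k_1\dots k_m}(z_{k_1}\wedge\dots\wedge z_{k_m}).\tag{1}$$
Here $f_{k_1\dots k_m}$ is a continuous multilinear form on $Z_{k_1}\times\dots\times Z_{k_m}$. It is symmetric in arguments with the same even index and alternating in arguments with the same odd index.

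**Theorem B.** *Suppose $\omega$ assigns an admissible $q$-form on $U$ to each field on each open $U\subset\mathbb R^n$. Suppose it commutes with restrictions and with orientation-preserving affine isomorphisms. Then there are unique Weil polynomials $\Phi_c$, $c\in X$, such that*
$$\omega(s)_x=\Phi_{\phi(x)}(z_1,\dots,z_n).$$

When the outputs are smooth, translations and dilations alone force polynomiality. Let $E=E_0\oplus\dots\oplus E_m$ be a graded vector space. For an $E$-valued map $s=(s^0,\dots,s^m)$ and $t>0$, define
$$(\delta_ts)^w(x)=t^w s^w(tx).$$

**Theorem C.** *Let $E$ be finite-dimensional, $X\subset E_0$ open, and $d\in\mathbb R$. Suppose $T$ assigns a smooth function on $U$ to each smooth map $s:U\to X\times E_1\times\dots\times E_m$, for every open $U\subset\mathbb R^n$. Suppose $T$ commutes with restrictions and translations, and*
$$T(\delta_ts)(x)=t^d\,T(s)(tx)\qquad(t>0).$$
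*Then $T(s)$ is a polynomial in the $\partial^\beta s^w$ with $w+|\beta|\ge1$, whose coefficients are smooth functions of $s^0$. It is homogeneous of degree $d$ when $\partial^\beta s^w$ is given degree $w+|\beta|$.*

Theorem C has the following consequences.

* If the $V_k$ are finite-dimensional and the forms in Theorem B are smooth, then $\Phi_c$ is smooth in $c$. Thus Theorems B and C strengthen [FH, Theorems 7.19 and 7.28(i)] and remove the regularity hypothesis from [NS1, Theorem 2.3].
* For finite-dimensional $G$, every smooth tensor field of any type attached naturally to $G$-connections on $n$-manifolds is regular.
* Let $T$ be a smooth natural tensor of a Riemannian metric, with $a$ upper and $b$ lower indices, such that $T(\lambda^2g)=\lambda^kT(g)$. Its components satisfy the hypotheses of Theorem C with $E=E_0$ and $d=b-a-k$. So the smooth dependence on the jet of $g$ assumed in [E, Theorem 6.2] is automatic.

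The gluing argument in Lemma 2 is of the kind used in proofs of Peetre-type theorems; see [S, NS2]. The invariant theory in §5 is classical and plays the same role as in [FH, NS1]. The new work lies between these two steps, and in §7.

## 2. Automatic continuity

Let $E=E_0\oplus\dots\oplus E_m$ be a sum of Fréchet spaces with $\dim E_0<\infty$. On each $E_w$ choose an increasing sequence of seminorms $\|\cdot\|_N$ defining the topology, using one fixed norm on $E_0$. On $E$ take the maximum over $w$.

Let $\mathcal G$ be the space of germs at $0$ of smooth maps $\mathbb R^n\to E$. Give it the non-Hausdorff topology defined by
$$|s|_N=\max_{|\beta|\le N}\|\partial^\beta s(0)\|_N .$$
If $s$ is defined near $x$, let $\tau_xs\in\mathcal G$ be the germ of $s(x+\cdot)$.

A function $p:\mathcal G\to\mathbb R$ is **$C^r$ along sections** if $x\mapsto p(\tau_xs)$ is $C^r$ for every smooth $s$. It is **homogeneous of degree $d$** if $p(\delta_ts)=t^dp(s)$ for all $t>0$. Write $B_\rho$ for the open ball of radius $\rho$ about $0$.

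**Lemma 1.** *Given $N$ and $\rho,\eta>0$, every germ $a$ with $|a|_N$ sufficiently small has a representative $\tilde a$, compactly supported in $B_\rho$, with $\sup_x|\tau_x\tilde a|_N<\eta$.*

*Proof.* Let $\chi\in C_c^\infty(B_1)$ equal $1$ near $0$. Let $a_N$ be the Taylor polynomial of $a$ of degree $N$. For small $\theta>0$ put
$$\tilde a=\chi(x/\rho)\,a_N+\chi(x/\theta)\,(a-a_N).$$
The derivatives of order at most $N$ of the first term are bounded by $C(N,\rho)|a|_N$. Those of the second are $O(\theta)$, because $\partial^\beta(a-a_N)=O(|x|^{N+1-|\beta|})$. Choose $\theta$ small, depending on $a$. ∎

**Lemma 2.** *Let $p$ be continuous along sections. If $u\in\mathcal G$ satisfies $\partial_vu=0$ for some nonzero $v\in\mathbb R^n$, then $p$ is continuous at $u$.*

*Proof.* Take $|v|=1$ and $y_k=2^{-k}v$. The balls with centres $y_k$ and radii $\rho_k=2^{-k-2}$ are disjoint.

Suppose $p$ is discontinuous at $u$. By Lemma 1 there are $\epsilon>0$ and smooth maps $a_k$, compactly supported in $B_{\rho_k}$, such that
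$$\sup_x|\tau_xa_k|_k<2^{-k},\qquad |p(u+a_k)-p(u)|\ge\epsilon .$$
The series $\sum_k a_k(x-y_k)$ converges uniformly with all its derivatives. Hence $s=u+\sum_k a_k(\cdot-y_k)$ is smooth near $0$. For large $k$ we have $\tau_{y_k}s=u+a_k$ and $\tau_{-y_k}s=u$. So $x\mapsto p(\tau_xs)$ is discontinuous at $0$, a contradiction. ∎

**Lemma 3.** *Let $p$ be homogeneous of degree $d$ and $C^1$ along sections. Put $p_i(s)=\frac{\partial}{\partial x_i}p(\tau_xs)\big|_{x=0}$. Let $O\subset E_0$ be an open ball and $\mathcal G_O=\{s:s^0(0)\in O\}$. There is $N\ge1$ such that:*

*(a) for every $R$, the $p_i$ are bounded on $\{s\in\mathcal G_O:|s|_N\le R\}$;*

*(b) $p$ is continuous on $\mathcal G_O$ for the seminorm $|\cdot|_N$. In particular, on $\mathcal G_O$ it depends only on the $N$-jet.*

*Proof.* (a) The $p_i$ are continuous along sections. They are homogeneous of degree $d+1$, since $\tau_x\delta_t=\delta_t\tau_{tx}$.

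Regard $c\in\overline O$ as a constant germ. By Lemma 2, the $p_i$ are bounded on some set $\{|s-c|_{N_c}<2\epsilon_c\}$. Cover $\overline O$ by finitely many of the balls with centre $c$ and radius $\epsilon_c$. Choose $N\ge1$ at least as large as the corresponding $N_c$, and let $\epsilon$ be the least of the corresponding $\epsilon_c$. For $0<t\le1$,
$$|\delta_ts-s^0(0)|_N\le t\,|s|_N .$$
Fix such a $t$ with $tR<\epsilon$. Then $p_i(s)=t^{-d-1}p_i(\delta_ts)$ is bounded on the set in (a).

(b) Represent $s\in\mathcal G_O$ near a closed ball $\overline B_{\rho_0}$ on which $s^0$ takes values in $O$. By (a), there are $\eta,C>0$ such that $x\mapsto p(\tau_x(s+\tilde a))$ has gradient at most $C$ on $B_{\rho_0}$ whenever $\sup_x|\tau_x\tilde a|_N<\eta$.

Let $0<\rho<\rho_0$. If $|a|_N$ is small enough, Lemma 1 gives such a representative $\tilde a$ with compact support in $B_\rho$. The functions $p(\tau_x(s+\tilde a))$ and $p(\tau_xs)$ agree when $|x|=\rho$. Therefore $|p(s+a)-p(s)|\le2C\rho$. Since $\rho$ was arbitrary, (b) follows. ∎

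**Localization.** The conclusions of Theorems B and C are local on $X$ and independent of coordinates on $X$. We may therefore restrict to a chart and assume that $X=E_0$ is a vector space.

We may then restrict to a ball $O\subset E_0$ and identify $O$ with $E_0$ by a diffeomorphism $E_0\to O$. Composition with this diffeomorphism is continuous on $N$-jets and takes bounded sets of $N$-jets to bounded sets. So whenever we apply Lemma 3, **we may assume that (a) and (b) hold on all of $\mathcal G$**, with $N$ depending on $p$.

## 3. Linearity in one coordinate direction

Let $\omega$ be as in Theorem B. After localization, $X=V_0$ is a vector space. Fields are then maps into $E=\bigoplus_{k=0}^nE_k$, where $E_k=\Lambda^k\otimes V_k$.

Put $p(s)=\omega(s)_0\in\Lambda^q$. Then $\omega(s)_x=p(\tau_xs)$, and
$$p(L^*s)=L^*p(s)\tag{2}$$
for $L\in GL_n^+(\mathbb R)$. In particular, the components of $p$ are homogeneous of degree $q$.

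**Lemma 4.** *Equation (2) also holds for every singular linear map $L:\mathbb R^n\to\mathbb R^n$.*

*Proof.* Such an $L$ is a limit of elements $L_j\in GL_n^+(\mathbb R)$, and $L_j^*s\to L^*s$ in $\mathcal G$. For $v\in\ker L$ we have $\partial_v(L^*s)=0$. By Lemma 2 we can pass to the limit in (2). ∎

Let $\lambda_{i,t}$ denote pullback by the linear map that multiplies $x_i$ by $t$ and fixes the other coordinates. Define operators $P_i,Q_i$ on $\mathcal G$ by expanding in $t$:
$$\lambda_{i,t}s=P_is+tQ_is+O(t^2).$$
Explicitly, if $s=s'+dx_i\wedge s''$ and neither $s'$ nor $s''$ involves $dx_i$, then
$$P_is=s'|_{x_i=0},\qquad Q_is=x_i\,(\partial_is')|_{x_i=0}+dx_i\wedge s''|_{x_i=0}.$$
These operators are commuting idempotents, and $P_iQ_i=0$.

Set $h(s)=p(s)(e_1,\dots,e_q)$. By (2) and Lemma 4, for all $t\ge0$,
$$h(\lambda_{i,t}s)=t\,h(s)\quad(i\le q),\qquad h(\lambda_{i,t}s)=h(s)\quad(i>q).\tag{3}$$

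**Proposition 5.** *Let $i\le q$.*

*(i) $h(s)=h(P_is+Q_is)$ for all $s\in\mathcal G$.*

*(ii) For $u\in\operatorname{im}P_i$, the function $a\mapsto h(u+a)$ is linear on $\operatorname{im}Q_i$.*

In (ii), equation (3) already gives $h(u+ta)=t\,h(u+a)$ for $t\ge0$. So only additivity has to be proved.

*Proof when $q<n$.* Let $u\in\operatorname{im}P_i$ and $a,b\in\ker P_i$. We first show that
$$h(u+a+b)=h(u+a)+h(u+b).\tag{4}$$
Since $h\circ P_n=h$, we may assume $u,a,b\in\operatorname{im}P_n$. That is, they involve neither $x_n$ nor $dx_n$.

Let $b'$ be obtained from $b$ by replacing $x_i,dx_i$ with $x_n,dx_n$. Put $S=u+a+b'$. Let $L$ be the singular linear map that replaces $(x_i,x_n)$ by $(\mu x_i,\nu x_i)$ and fixes the other coordinates. Then $L^*S=u+\lambda_{i,\mu}a+\lambda_{i,\nu}b$. Lemma 4 gives
$$h(u+\lambda_{i,\mu}a+\lambda_{i,\nu}b)=p(S)(e_1,\dots,\mu e_i+\nu e_n,\dots,e_q).$$
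The right side is linear in $(\mu,\nu)$. Evaluating at $(1,1)$, $(1,0)$ and $(0,1)$ proves (4), and hence (ii).

By (3) and (4), for every positive integer $k$,
$$h(u+a)=k\,h(u+\lambda_{i,1/k}a)=h(u+k\lambda_{i,1/k}a).$$
Using (4) again,
$$h(u+a)-h(u+Q_ia)=h\big(u+(k\lambda_{i,1/k}a-Q_ia)\big).$$
The germ $k\lambda_{i,1/k}a-Q_ia$ tends to $0$ in $\mathcal G$, and $\partial_iu=0$. By Lemma 2 the right side tends to $h(u)=0$. Taking $u=P_is$ and $a=s-P_is$ proves (i). ∎

We record some notation for the next two sections. Put
$$Y=\bigoplus_{k=0}^n(\Lambda^k\oplus\Lambda^{k+1})\otimes V_k,\qquad \sigma:\mathcal G\to Y,\quad \sigma(s)=(s(0),ds(0)).$$
The map $\sigma$ has a continuous linear right inverse $y\mapsto\hat y$. On the $k$-th summand it sends $(y',y'')$ to $y'+\frac1{k+1}\iota_{\mathcal E}y''$, where $\mathcal E=\sum x_j\partial_j$. Both maps commute with linear pullbacks.

## 4. Proposition 5 in top degree

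Now let $q=n$. There is no spare coordinate, and we use the $C^1$ hypothesis instead. Let $N$ be given by Lemma 3 for $h$. We treat $i=1$ and write $\lambda_t=\lambda_{1,t}$. The argument for the other indices is identical.

### Step 1. Lowering the order

For $r\ge1$ consider the statement
$$(*_r)\qquad h(s+x_1^{r+1}w)=h(s)\quad\text{for all }s,w\in\mathcal G.$$
It holds for $r=N$ by Lemma 3(b).

Assume $(*_r)$. Let $\mathcal B$ be a set of fields on a fixed ball about $0$, with $|\tau_xs|_N$ bounded uniformly in $x$ and $s\in\mathcal B$. We claim that there is a constant $C$ such that, for all small $\varepsilon>0$,
$$|h(s+\varepsilon x_1^rw)-h(s)|\le C\varepsilon\qquad(s,w\in\mathcal B).\tag{5}$$

The polynomials $(x-j)^{r+1}$, $1\le j\le r+2$, form a basis of the polynomials of degree at most $r+1$, by the Vandermonde determinant. Write $x^r=\sum_jc_j(x-j)^{r+1}$. Rescaling gives
$$\varepsilon x^r=\sum_{j=1}^{r+2}c_j(x-j\varepsilon)^{r+1}.$$
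Define
$$u_j=s+\sum_{l\le j}c_l(x_1-l\varepsilon)^{r+1}w .$$
Then $u_0=s$ and $u_{r+2}=s+\varepsilon x_1^rw$.

By Lemma 3(a), the functions $x\mapsto h(\tau_xu_j)$ have gradients bounded by one constant $C'$, for all $s,w\in\mathcal B$ and $\varepsilon\le1$. By $(*_r)$, the functions for $j$ and $j-1$ agree at $x=j\varepsilon e_1$. Hence $|h(u_j)-h(u_{j-1})|\le2C'j\varepsilon$. Summing over $j$ proves (5).

Now fix germs $s,w$. The fields $\lambda_ts$ and $\lambda_tw$, $0<t\le1$, form a set $\mathcal B$ as above on a small ball. By (3) and (5),
$$t\,|h(s+x_1^rw)-h(s)|=|h(\lambda_ts+t^rx_1^r\lambda_tw)-h(\lambda_ts)|\le Ct^r.$$
If $r\ge2$, letting $t\to0$ proves $(*_{r-1})$. By descending induction, $(*_1)$ holds.

Next let $w=dx_1\wedge w'$. Then $\lambda_t(x_1w)=t^2x_1\,dx_1\wedge\lambda_tw'$. The same argument with $r=1$ and $\varepsilon=t^2$ gives $h(s+x_1\,dx_1\wedge w')=h(s)$.

The group $GL_n^+(\mathbb R)$ is transitive on nonzero linear functions, and $h(L^*s)=\det(L)\,h(s)$. Therefore, for every linear function $\xi$,
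$$h(s+\xi^2w)=h(s),\qquad h(s+\xi\,d\xi\wedge w')=h(s).\tag{6}$$

### Step 2. Factoring through $\sigma$

The germs $\xi^2w$ and $\xi\,d\xi\wedge w'$ span $\ker\sigma$. Indeed, a germ with zero $1$-jet is a finite sum of terms $\xi^2w$, by Taylor's formula and polarization. The linear part of a germ in $\ker\sigma$ lies in
$$\bigoplus_k\ker(\Lambda^1\otimes\Lambda^k\to\Lambda^{k+1})\otimes V_k .$$
The kernel of the wedge product is spanned by the tensors $\xi\otimes(\xi\wedge\eta)$, because modulo these tensors $\xi_0\otimes(\xi_1\wedge\dots\wedge\xi_k)$ is alternating in all its arguments.

By (6), $h=H\circ\sigma$, where $H(y)=h(\hat y)$. The function $H$ is continuous on $Y$ by Lemma 3(b).

Write $Y=Y^0\oplus Y^1$, where $Y^0$ consists of the terms without $dx_1$ and $Y^1$ of the multiples of $dx_1$. The two components of $\sigma(s)$ are $\sigma(P_1s)$ and $\sigma(Q_1s)$. This proves (i). Equation (3) becomes
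$$H(y+ta)=t\,H(y+a)\qquad(y\in Y^0,\ a\in Y^1,\ t\ge0).\tag{7}$$

### Step 3. Additivity

Fix $y\in Y^0$ and $a,b\in Y^1$. We construct a polynomial field $S$ with
$$\sigma(S)=y,\qquad \sigma(\partial_1S)\in a+Y^0,\qquad \sigma(\partial_2S)\in b+Y^0.\tag{8}$$
Let $\int_j$ denote coefficientwise integration from $0$ in the variable $x_j$. Write $\hat b(0)=dx_1\wedge\eta$ and put
$$S_2=\textstyle\int_2\hat b+x_1\,dx_2\wedge\eta .$$
Then $\partial_2S_2=\hat b$ and $S_2(0)=0$. Moreover,
$$dS_2(0)=dx_2\wedge dx_1\wedge\eta+dx_1\wedge dx_2\wedge\eta=0.$$

Let $a'\in Y^1$ be $a$ minus the $Y^1$-component of $\sigma(\partial_1S_2)$. Put $S_1=\int_1\widehat{a'}$. Then $\sigma(\partial_1S_1)=a'$. The operator $\lambda_t$ multiplies both $S_1$ and $\partial_2S_1$ by $t^2$, so both lie in $\ker\sigma$. Finally, $\partial_1\hat y=0$ and $\sigma(\partial_2\hat y)\in Y^0$. Thus $S=\hat y+S_1+S_2$ satisfies (8).

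Let $v=\mu e_1+\nu e_2$. By (8), the components of $\sigma(\tau_{tv}S)$ are $y+O(t)$ in $Y^0$ and $t(\mu a+\nu b)+O(t^2)$ in $Y^1$. Also $h(S)=H(y)=0$. By (7) and the continuity of $H$,
$$\lim_{t\downarrow0}\frac{h(\tau_{tv}S)-h(S)}{t}=H(y+\mu a+\nu b).$$
The left side is linear in $(\mu,\nu)$, because $x\mapsto h(\tau_xS)$ is $C^1$. This proves (ii). ∎

## 5. Proof of Theorem B

**Polynomiality.** For $I\subset\{1,\dots,q\}$ put
$$\Pi_I=\prod_{i\in I}Q_i\prod_{i\in\{1,\dots,n\}\setminus I}P_i .$$
This operator extracts the Taylor terms $\big(\prod_{j\in J}x_j\big)\,dx_K\otimes v$ with $J\sqcup K=I$. In particular, it depends only on the $q$-jet, and $\Pi_\varnothing s=\phi(0)$. By (3) and Proposition 5(i),
$$h(s)=h\Big(\sum_I\Pi_Is\Big).$$

Fix $\phi(0)=c$. For nonempty $I$, apply Proposition 5(ii) with some $i\in I$. It shows that $h$ is affine in $\Pi_Is$ when the other components are fixed. A separately affine function of finitely many vector variables is a sum of multilinear functions of subsets of those variables. So $h$ is a polynomial in the $q$-jet, in the purely algebraic sense.

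The other components of $p$ are obtained from $h$ by (2), using signed permutation matrices of determinant $1$. Thus, for fixed $c$, the map $p$ is a $GL_n^+(\mathbb R)$-equivariant polynomial map
$$\bigoplus_{r\le q,\ r+k\ge1}\operatorname{Sym}^r\Lambda^1\otimes\Lambda^k\otimes V_k\longrightarrow\Lambda^q .$$

**Invariant theory.** An equivariant linear map $\Theta:(\Lambda^1)^{\otimes l}\to\Lambda^q$ vanishes unless $l=q$, as scalar matrices show. If $l=q$, it is a multiple of the wedge product. To see this, note that equivariance is a polynomial identity, so it holds for all linear maps. Diagonal matrices force $\Theta(dx_1\otimes\dots\otimes dx_q)$ to be a multiple of $dx_1\wedge\dots\wedge dx_q$. Any $q$ covectors are the pullbacks of $dx_1,\dots,dx_q$ under some linear map, and the claim follows.

Now polarize a multihomogeneous component of $p$, and fix vectors $v_j\in V_{k_j}$ in its arguments. We obtain an equivariant linear map
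$$\bigotimes_{j=1}^m\big(\operatorname{Sym}^{r_j}\Lambda^1\otimes\Lambda^{k_j}\big)\longrightarrow\Lambda^q .$$
Its source is a quotient of a tensor power of $\Lambda^1$. So the map vanishes unless $\sum(r_j+k_j)=q$ and every $r_j\le1$. In that case it is the wedge product multiplied by a scalar, and this scalar is multilinear in $v_1,\dots,v_m$.

An argument with $r_j=0$ enters the wedge product through the value of the field at $0$. An argument with $r_j=1$ enters through its exterior derivative at $0$. After graded symmetrization, we obtain $p(s)=\Phi_c(z)$ with $\Phi_c$ of the form (1), except that the coefficients are not yet known to be continuous.

**Uniqueness and continuity.** Every $z$ is realized by a field, since $\sigma$ is onto. Since $q\le n$, we can choose $\eta_j\in\Lambda^{k_j}$ with $\eta_1\wedge\dots\wedge\eta_m\ne0$. The coefficient of $t_1\cdots t_m$ in
$$\Phi_c\Big(\sum_jt_j\,\eta_j\otimes v_j\Big),\qquad v_j\in Z_{k_j},$$
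is a fixed nonzero multiple of $f_{k_1\dots k_m}(v_1,\dots,v_m)\,\eta_1\wedge\dots\wedge\eta_m$. This proves uniqueness.

By interpolation, that coefficient is a fixed linear combination of the values at finitely many fixed points $(t_1,\dots,t_m)$. Lemma 2, applied at the constant germ $c$, shows that $\Phi_c$ is continuous at $z=0$. So the multilinear form $f_{k_1\dots k_m}$ is continuous at $0$, and hence everywhere.

The formula at a general point follows from $\omega(s)_x=p(\tau_xs)$. ∎

## 6. Connections

**Proof of Theorem A.** A connection on $U\times G$, with $U\subset\mathbb R^n$ open, is an element $A\in\Omega^1(U;\mathfrak g)$. Apply Theorem B with $X$ a point, $V_1=\mathfrak g$, and the other $V_k$ zero. It gives $\omega(A)=\Phi(A,dA)$.

Naturality makes $\omega$ invariant under local gauge transformations
$$A^g=\operatorname{Ad}_{g^{-1}}A+g^{-1}dg .$$
Given $x\in U$, use a chart of $G$ to choose $g$ near $x$ with $g(x)=1$ and $dg_x=-A_x$. Then $(A^g)_x=0$ and $(dA^g)_x=(F_A)_x$. Hence
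$$\omega(A)=\Phi(0,F_A).$$
By (1), this is zero for odd $q$. For $q=2k$ it equals $f(F_A\wedge\dots\wedge F_A)$ for a unique continuous symmetric form $f$. Constant gauge transformations and uniqueness show that $f$ is $\operatorname{Ad}$-invariant. Local trivializations over oriented charts give the formula on every bundle. ∎

This proof uses only trivial bundles over open subsets of $\mathbb R^n$, restrictions, orientation-preserving affine maps, and gauge transformations.

**Proof of Corollary A1.** Choose a chart $U\cong\mathbb R^n$ of $M$ and a trivialization of $P|_U$. Every germ of a connection extends to $P$ by a partition of unity. By locality, $\omega$ therefore defines a rule on connections over all open subsets of $U$. It remains to check that this rule has the required symmetries.

The germ of an orientation-preserving affine map at a point extends to a compactly supported diffeomorphism of $\mathbb R^n$. To construct it, join the map to the identity and cut off the resulting time-dependent vector field. The trivialization lifts this diffeomorphism to an automorphism of $P$.

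Since $G$ is connected, a germ of a map into $G$ is a finite product of germs with values in a convex chart about $1$. Each factor can be cut off in that chart. So germs of gauge transformations also extend to compactly supported automorphisms.

The proof of Theorem A now applies over $U$. For $q=2k$, uniqueness shows that the invariant polynomials obtained from overlapping charts agree. Since $M$ is connected, they are all equal. ∎

**Proof of Corollary A2.** A $q$-form on $B_\nabla G$ is a rule that is natural for all smooth maps. By Theorem A with $n=q+2$, it agrees in that dimension with a unique Chern–Weil form, or with zero if $q$ is odd. A $q$-form on any manifold is determined by its pullbacks to $\mathbb R^{q+2}$, so the two rules agree everywhere. Conversely, every Chern–Weil form is such a rule. The differential is zero because the odd terms vanish. ∎

## 7. Proof of Theorem C

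Localize as in §2 and put $p(s)=T(s)(0)$. For $\kappa\in\mathbb N^n$ put $p_\kappa(s)=\partial^\kappa(T(s))(0)$. Each $p_\kappa$ is smooth along sections and homogeneous of degree $d+|\kappa|$. By Lemma 3(b), each is a continuous function of a finite jet. We show that $p$ is a smooth function of that jet.

Identify the space $J^N$ of $N$-jets with the $E$-valued polynomials of degree at most $N$. Choose a basis of $E$, indexed by $a$, and let $u^a_\beta$ be the $a$-th component of $\partial^\beta s(0)$. Let $\mathcal D$ be the union, under pullback, of the spaces of distributions on the $J^N$. Let $\mathcal C\subset\mathcal D$ be the subspace of continuous functions. The operators
$$\partial^a_\beta=\frac{\partial}{\partial u^a_\beta},\qquad D_i=\sum_{a,\beta}u^a_{\beta+e_i}\,\partial^a_\beta$$
act on $\mathcal D$. Set $\partial^a_\beta=0$ if $\beta$ has a negative entry. The $D_i$ commute with one another, and
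$$[\partial^a_\beta,D_i]=\partial^a_{\beta-e_i}.\tag{9}$$
Define
$$\mathcal A=\{f\in\mathcal D:\ D^\kappa f\in\mathcal C\text{ for all }\kappa\in\mathbb N^n\}.$$

**The function $p$ lies in $\mathcal A$.** Take $N$ larger than the orders of $p_\kappa$ and $p_{\kappa+e_i}$. The translations $\tau_{te_i}$ form a linear flow on $J^N$, and its generator acts on $p_\kappa$ as $D_i$. We have
$$\frac{p_\kappa\circ\tau_{te_i}-p_\kappa}{t}=\frac1t\int_0^tp_{\kappa+e_i}\circ\tau_{\theta e_i}\,d\theta .$$
As $t\to0$, the left side tends to $D_ip_\kappa$ as a distribution. The right side tends locally uniformly to $p_{\kappa+e_i}$. By induction, $D^\kappa p=p_\kappa\in\mathcal C$.

**The space $\mathcal A$ is closed under every $\partial^a_\beta$.** Let $f\in\mathcal A$ be defined on $J^r$. Then $D^\kappa f$ is a polynomial in the variables of order greater than $r$, whose coefficients are distributions on $J^r$. Since $D^\kappa f$ is continuous, so are these coefficients: they are recovered by integrating in the higher variables against test functions with prescribed moments. Consequently
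$$\partial^a_\gamma D^\kappa f\in\mathcal C\qquad\text{whenever }|\gamma|>r.\tag{10}$$

Fix $\mu\in\mathbb Z^n$. Iterating (9) gives
$$\partial^a_{\kappa+\mu}D^\kappa f=\sum_{\nu\in\mathbb N^n}\binom\kappa\nu D^\nu\partial^a_{\mu+\nu}f .$$
A term on the right can be nonzero only if $\mu+\nu\in\mathbb N^n$ and $|\mu+\nu|\le r$. These conditions define a finite set of $\nu$ that does not depend on $\kappa$.

By (10), the left side lies in $\mathcal C$ whenever all entries of $\kappa$ are large. The polynomials $\kappa\mapsto\binom\kappa\nu$ are linearly independent on the set of such $\kappa$. Reading the identity in $\mathcal D/\mathcal C$, we conclude that every $D^\nu\partial^a_{\mu+\nu}f$ lies in $\mathcal C$. Given $\beta$ and $\nu$, take $\mu=\beta-\nu$. This gives $D^\nu\partial^a_\beta f\in\mathcal C$, so $\partial^a_\beta f\in\mathcal A$.

**Conclusion.** All iterated distributional partial derivatives of $p$ lie in $\mathcal A\subset\mathcal C$. Hence $p$ is smooth.

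Write $p=p(c,y)$, where $c=s^0(0)$ and $y$ collects the jet variables of positive degree. A $y$-derivative of weighted order greater than $d$ is homogeneous of negative degree and continuous at $y=0$. It therefore vanishes. So $p$ is a polynomial in $y$, homogeneous of degree $d$, with coefficients smooth in $c$. ∎

## 8. Sharpness

In Examples 1–3, $G$ is a torus and $F_1,F_2,\dots$ are the components of the curvature. Write $dx=dx_1\wedge\dots\wedge dx_n$ in oriented coordinates.

**Example 1: local boundedness does not suffice for $q=2k<n$.** For $G=U(1)^2$, the form
$$\mathbf 1_{\{F_2\neq0\}}\,F_1^k$$
is natural, Borel and locally bounded. On connections of constant curvature it depends discontinuously on $F_2$. So it is not a Chern–Weil form, even up to null sets.

**Example 2: Lipschitz continuity does not suffice for $q=n=2k$.** For $G=U(1)^2$, write $F_j^k=a_j\,dx$ and set
$$\omega=\frac{a_1^3}{a_1^2+a_2^2}\,dx,$$
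with value $0$ where $a_1=a_2=0$. The coefficient is a Lipschitz function of $(a_1,a_2)$, homogeneous of degree one. So $\omega$ is a well-defined, natural, locally Lipschitz $n$-form. It is not polynomial in the curvature.

**Example 3: continuity does not suffice for $q=n=2k+1$.** For $G=U(1)^n$, write $F_j^k=\iota_{Y_j}dx$. The determinant of $Y_1,\dots,Y_n$ transforms as a section of $(\Lambda^nT^*M)^{\otimes(n-1)}$. Hence
$$|\det(Y_1,\dots,Y_n)|^{1/(n-1)}\,dx$$
is a nonzero continuous natural form of odd degree on oriented $n$-manifolds.

**Example 4: homogeneity is needed in Theorem C.** Let $g$ on $\mathbb R^3$ be a sum of bump functions of height one, centred at the points $(0,1,1/j)$. Choose their supports to be disjoint balls, with radii tending to zero, inside $\{(a,b,c):|a|<c^2\}$. Then $g$ is smooth except at $(0,1,0)$, where it is discontinuous.

Put $T(u)=g(u,\partial_1u,\partial_1^2u)$ for functions $u$ on the line. If $(u,\partial_1u,\partial_1^2u)=(0,1,0)$ at a point, then $|u|\ge(\partial_1^2u)^2$ nearby, so $T(u)$ vanishes nearby. Thus $T$ is local, commutes with translations and has smooth values, but it is not regular.

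The same construction works on $\mathbb R^n$ for maps $u:\mathbb R^n\to\mathbb R^n$. Use bumps in the space of $2$-jets that accumulate only at the jet of the identity at $0$ and lie in the region $|u|<|\nabla^2u|^2$.
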